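\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\D}{D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The cover time of a supercritical percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random walk on the largest cluster of supercritical bond percolation in a box or torus of side $N$ in dimension $d\ge3$. In the box, the cover time was known to be of order $N^d\log^2N$. We prove that the ratio converges for every $p\in(p_c,1)$, express the limit through the large deviations of the effective resistance, and find the dimension of the uncovered set at earlier times. As an application, we show that the fluctuations on the torus are Gumbel.
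\end{abstract}

\maketitle

\section{Introduction}

Let $(Y_t)_{t\ge0}$ be simple random walk, jumping at rate one, on a finite connected graph $X$. The \emph{uncovered set} and the \emph{cover time} are
\[E_t=X\setminus\{Y_s:s\le t\},\qquad \tau=\inf\{t:E_t=\varnothing\}.\]
We write $t_{\rm cov}$ for the largest expectation of $\tau$ over all starting points.

For the discrete torus of side $N$ these quantities are well understood. If $d\ge3$, then $\tau$ is asymptotic to a constant times $N^d\log N$ \cite{Aldous}, and Belius \cite{Belius} proved that its fluctuations are Gumbel. The leading constant for $d=2$ was found in \cite{DPRZ}.

Our model is the following. Fix $d\ge3$ and $p_c(\Z^d)<p<1$. Let $\Lambda_N$ be either the torus $(\Z/N\Z)^d$ or the box $\{1,\dots,N\}^d$. Declare its edges open independently with probability $p$, and let $X$ be the largest open cluster. Benjamini and Mossel announced in \cite[Section 3.2]{BM} that the cover time in the box has order $N^d\log^2N$, and Abe \cite{Abe} proved this. So the cover time, unlike the mixing time, changes its order under percolation.

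Abe's theorem leaves open whether $\tau/(N^d\log^2N)$ converges, and to what. The general theory of \cite{DLP,Ding,Zhai} shows that $\tau$ is concentrated given $X$ and relates it to the maximum of the Gaussian free field on $X$, but it does not evaluate that maximum. To our knowledge, convergence was not known for any $d\ge3$ and $p\in(p_c,1)$. The analogous problem for the Erd\H os--R\'enyi giant was solved by Cooper and Frieze \cite{CF}. For the free field on planar clusters with $p$ close to $1$, where atypical vertices do not affect the leading order, see \cite{SZ}.

We use an idea from the work of Ojala, Suomala and Wu \cite{OSW} on Poisson cutout sets. In their model, the probability that a point stays uncovered decays with an exponent that depends on the point. They show that the dimension of the uncovered set is in general not given by the typical exponent. One sorts the points by their exponent, finds the dimension of each class by a large deviation estimate, and applies the first and second moment methods class by class.

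For random walk, the exponent is determined by effective resistance. For example, the tip of a dangling path of length $\alpha\log N$ should be reached at a rate of order $1/(\alpha N^d\log N)$, and such tips form a polynomially small fraction of $X$. Straight paths need not be the cheapest way of producing resistance, however. The main difficulty is to show that the cheapest way has a well defined cost.

To state the results, let $\OO_j=\Z^{d-j}\times\{0,1,2,\dots\}^j$, $0\le j\le d$. We call these graphs \emph{orthants}; $\OO_j$ describes the box near a face of codimension $j$. For percolation on $\OO_j$, let $R(x)$ be the effective resistance from $x$ to infinity, each open edge having resistance one. Put
\[\pi_j(r)=\sup_{x\in\OO_j}\PP\big(r\le R(x)<\infty\big).\]

\begin{theorem}\label{thm:rate}
For $0\le j\le d-1$, the limit
\[\kappa_j=-\lim_{r\to\infty}r^{-1}\log\pi_j(r)\]
exists, and $0<\kappa_j<\infty$. Moreover, $\pi_d(r)$ decays at least exponentially.
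\end{theorem}

Let $J=\{0\}$ for the torus and $J=\{0,\dots,d-1\}$ for the box. Define
\begin{gather*}
f(\alpha)=\max_{j\in J}\,(d-j-\kappa_j\alpha),\\
m(\gamma)=\sup_{\alpha>0}\Big(f(\alpha)-\frac\gamma\alpha\Big)=\max_{j\in J}\big(d-j-2\sqrt{\kappa_j\gamma}\big).
\end{gather*}
The unique zero of $m$ is
\begin{equation}\label{eq:gamma0}
\gamma_0=\max_{j\in J}\frac{(d-j)^2}{4\kappa_j}.
\end{equation}
Finally, let $\vartheta=\mathbb E[\deg(0);\,0\leftrightarrow\infty]$ for percolation on $\Z^d$, where $\deg$ counts open edges. In our main result, probability refers to the cluster and the walk together, and the starting point may be any function of the percolation configuration.

\begin{theorem}\label{thm:main}
Let $\gamma>0$ and $t=\gamma\vartheta N^d\log^2N$. If $m(\gamma)>0$, then $\log|E_t|/\log N\to m(\gamma)$ in probability. If $m(\gamma)<0$, then $E_t=\varnothing$ with probability tending to one. Furthermore,
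\[\frac{\tau}{N^d\log^2N}\to\vartheta\gamma_0\quad\text{and}\quad\frac{t_{\rm cov}}{N^d\log^2N}\to\vartheta\gamma_0\]
in probability.
\end{theorem}

On the torus, the number of vertices left after a fraction $u\in(0,1)$ of the cover time is thus $N^{d(1-\sqrt u)+o(1)}$, whatever the value of $p$.

The paper is organized as follows. Section \ref{sec:aux} contains the estimates on hitting rates and the moment arguments, and ends with the deduction of Theorem \ref{thm:main} from Theorem \ref{thm:rate}. In Section \ref{sec:gumbel} we compare $E_t$ with a Poisson cutout set and obtain the limit law of $\tau$, Theorem \ref{thm:gumbel}. Theorem \ref{thm:rate} is proved in the Appendix.

\section{Auxiliary estimates}\label{sec:aux}

Distances are taken in the maximum norm. We write $B(x,n)$ for a closed ball and $A(n)$ for the closed $n$-neighbourhood of $A$. The letters $c,C$ denote positive constants. The abbreviation w.h.p.\ means that the percolation configuration has the stated property with probability tending to one as $N\to\infty$.

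Let $\partial S$ be the set of \emph{open} edges with exactly one endpoint in $S$. Let $\En(h)$ be the sum of $(h(x)-h(y))^2$ over the open edges $xy$. For finite sets $A\subset U$, put
\[\capa_U(A)=\min\{\En(h):h=1\text{ on }A,\ h=0\text{ off }U\}.\]
Let $R_n(x)=1/\capa_{B(x,n)}(\{x\})$. In an orthant, $R_n(x)\uparrow R(x)$. The resistance between two vertices is denoted by $R(x,y)$.

For $s<t$, let $h_{s,t}=\min\{\max\{h,s\},t\}$. If $h_{s,t}$ changes along $k$ open edges, then by Cauchy--Schwarz
\begin{equation}\label{eq:coarea}
\int_s^t|\partial\{h>u\}|\,du\le\big(k\,\En(h_{s,t})\big)^{1/2}.
\end{equation}
If $V$ is the potential of a unit current from a vertex to a vertex or to a grounded set, summation by parts gives
\begin{equation}\label{eq:unit}
\En(V_{s,t})\le\En(V_{s,t},V)\le t-s.
\end{equation}
By Dirichlet's principle, the resistance between $u$ and $w$ in any subgraph of the open graph is therefore at least $|V(u)-V(w)|$. In particular, $V$ changes by at most $1$ along an open edge.

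\subsection{Isoperimetry}\label{sec:iso}

Sharp isoperimetric inequalities for percolation clusters can be found in \cite{Pete}, and their use for bounding resistances in \cite{BK}. We need only crude versions, but in several domains, so we include the proofs.

We use the following standard fact \cite{PP}; see also \cite[Section 7.4]{Grimmett}. For large $n$, with probability at least $1-e^{-cn}$, percolation restricted to a cube of side $n$ has a cluster touching all faces and no other cluster of diameter at least $n/100$.

Partition the domain ($\Lambda_N$ or an orthant) into a grid of \emph{blocks} with sides between $b$ and $2b$, where $b$ is large. A block is \emph{good} if all cubes in the domain with side in $[b,10b]$ and within distance $10b$ of it have the above property. Otherwise it is \emph{bad}. The range of dependence is a bounded number of blocks, so
\begin{equation}\label{eq:bad}
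\PP(k\text{ given blocks are all bad})\le e^{-cbk}.
\end{equation}
Call a vertex \emph{large} if its cluster has diameter at least $b/2$. A good block and each block touching it contain large vertices. All these vertices are joined by open paths within distance $Cb$ of the good block.

Let $S$ be a finite set of large vertices. A block meeting $S$ is \emph{mixed} if it contains a large vertex outside $S$ or is adjacent to a block that misses $S$. A good mixed block has an edge of $\partial S$ within distance $Cb$. Hence
\begin{equation}\label{eq:mixed}
\#\{\text{mixed blocks}\}\le C|\partial S|+\#\{\text{bad blocks meeting }S\}.
\end{equation}
In an orthant, the Loomis--Whitney inequality shows that the left side is at least $(|S|/(2b)^d)^{2/3}$, since $d\ge3$.

From now on, $L=\lceil(\log N)^{30d}\rceil$ and $M=\sum_{x\in X}\deg(x)$.

\begin{lemma}\label{lem:iso}
{\rm(i)} In an orthant, let $\mathcal I(x,n)$ be the event that $|\partial S|\ge|S|^{3/5}$ for every finite set $S\ni x$ which is connected by open edges and has $|S|\ge n$. Then $\PP(\mathcal I(x,n))\ge1-C\exp(-n^{3/5})$.

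{\rm(ii)} In $\Lambda_N$, w.h.p.\ $X=\{x:R_L(x)<\infty\}$, and $|\partial S|\ge|S|^{3/5}$ for all $S\subset X$ with $L\le|S|\le|X|/2$. Moreover, $M/N^d\to\vartheta$ in probability.
\end{lemma}

\begin{proof}
(i) For sets of a given large size $k$, take $b=\lceil\log^2k\rceil$. Such sets consist of large vertices and lie in $B(x,k)$. By \eqref{eq:bad} and a union bound, this ball meets more than $k^{3/5}$ bad blocks with probability at most $\exp(-2k^{3/5})$. Otherwise \eqref{eq:mixed} gives the inequality. Now sum over $k\ge n$.

(ii) Take $b=\lceil\log^2N\rceil$. W.h.p.\ no block is bad. Then the large vertices form one cluster, which is $X$, and the first claim follows.

Each of $S$ and $X\setminus S$ meets at least $k=|S|/(2b)^d$ blocks. Either $k/2$ blocks meet both, or $k/2$ blocks miss $S$. In both cases there are at least $ck^{2/3}$ mixed blocks; in the second case this is the isoperimetric inequality for a finite grid. So \eqref{eq:mixed} gives the second claim.

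Finally, $\sum_x\deg(x)\mathbf 1\{x\text{ is large}\}$ is a sum of bounded variables with range of dependence $O(b)$ and has mean $(\vartheta+o(1))N^d$. Chebyshev's inequality gives the last claim.
\end{proof}

\begin{lemma}\label{lem:level}
Let $h\ge0$ have finite support and $\En(h)\le1$. Suppose that each set $S=\{h>t\}$, $t\ge0$, with $|S|\ge n$ satisfies $|\partial S|\ge|S|^{3/5}$. Then $|\{h>Cn^{-1/10}\}|<n$.
\end{lemma}

\begin{proof}
Let $t_i$ be the least $t\ge0$ with $|\{h>t\}|<2^in$. By \eqref{eq:coarea},
\[(t_i-t_{i+1})(2^in)^{3/5}\le(2d\cdot2^{i+1}n)^{1/2}.\]
Since $t_i=0$ for large $i$, summation gives $t_0\le Cn^{-1/10}$.
\end{proof}

Suppose that $n$ is large, $\mathcal I(x,n)$ holds and $R_n(x)<\infty$. Then the cluster of $x$ is infinite. For $n'\ge n$, let $G$ be the potential of the unit current from $x$ to the grounded complement of $B(x,n')$. Its nonempty superlevel sets are connected and contain $x$. By \eqref{eq:unit}, Lemma \ref{lem:level} applies to $\min\{G,1\}$ and gives
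\begin{equation}\label{eq:volume}
|\{G\ge1\}|<n.
\end{equation}
Thus $G<1$ outside $B(x,n)$, and $G(x)\le R_n(x)+1$ by the maximum principle. Letting $n'\to\infty$, we obtain
\begin{equation}\label{eq:local}
R_n(x)\le R(x)\le R_n(x)+1\quad\text{on }\mathcal I(x,n).
\end{equation}
This also holds, trivially, if $R_n(x)=\infty$.

\subsection{Hitting rates}

Fix a configuration on $\Lambda_N$ as in Lemma \ref{lem:iso}(ii), with $M\ge\vartheta N^d/2$. Let $\bP$ be the law of the walk started from the stationary measure $\mu=\deg/M$. For nonempty $A\subset X$, let $T_A$ be the hitting time and
\[\lambda_A=\min\Big\{\frac{\En(h)}{M\|h\|^2}:h=0\text{ on }A,\ h\not\equiv0\Big\},\]
where $h$ is a function on $X$ and $\|\cdot\|$ is the norm of $L^2(\mu)$. The estimate \eqref{eq:tail} below is of the type found in \cite{AB}.

\begin{lemma}\label{lem:hit}
The relaxation time of the walk is at most $CN^{4d/5}$, and $R(x,y)\le C\max_{z\in X}R_L(z)$ for $x,y\in X$. If $\ell\ge L$, $U\supset A(\ell)$ and $|U|\le N^{d/2}$, then
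\begin{gather}
|M\lambda_A-\capa_U(A)|\le C|A|^{3/2}\ell^{-1/10},\label{eq:eigen}\\
(1-C|A|N^{-d/5})e^{-\lambda_At}\le\bP(T_A>t)\le e^{-\lambda_At}\quad\text{for }t\ge0.\label{eq:tail}
\end{gather}
\end{lemma}

\begin{proof}
Let $\En(h)=1$ and let $a$ be a median of $h$ for the counting measure on $X$. We have $|\partial S|\ge N^{-2d/5}|S|$ whenever $|S|\le|X|/2$. Cheeger's inequality, applied to $(h-a)^\pm$, gives
\begin{equation}\label{eq:cheeger}
\|h-a\|\le CN^{-d/10}.
\end{equation}
This bounds the relaxation time.

By Lemma \ref{lem:level}, the set $\{h<a-\delta\}$ has fewer than $\ell$ elements, where $\delta=C\ell^{-1/10}$. Its components that meet $A$ therefore lie in $U$. Using the restriction of $a-\delta-h$ to these components as a test function, we get
\begin{equation}\label{eq:median}
a-\max_Ah\le\capa_U(A)^{-1/2}+\delta.
\end{equation}
Applied to $\pm h$ and single points, this gives $|h(x)-a|\le R_L(x)^{1/2}+1$. Since $R_L\ge1/(2d)$, the bound on $R(x,y)$ follows.

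Now let $h\ge0$ be a minimizer for $\lambda_A$ with $\En(h)=1$. By \eqref{eq:cheeger} and \eqref{eq:median},
\[(M\lambda_A)^{-1/2}=\|h\|\le\capa_U(A)^{-1/2}+C\ell^{-1/10}.\]
Conversely, testing with one minus the minimizer for $\capa_U(A)$ gives $M\lambda_A\le\capa_U(A)/(1-\mu(U))$. Since $\capa_U(A)\le2d|A|$, we obtain \eqref{eq:eigen}.

By the spectral theorem, $\bP(T_A>t)$ is a combination of exponentials with rates at least $\lambda_A$ and nonnegative weights of sum at most $1$. The weight of $e^{-\lambda_At}$ is at least $1-\operatorname{Var}_\mu(h)/\|h\|^2$. Thus \eqref{eq:cheeger} gives \eqref{eq:tail}.
\end{proof}

Define the \emph{depth} of $x$ by $\D(x)=R_L(x)/\log N$. Its reciprocal plays the role of the average density in \cite{OSW}. Let $t=\gamma M\log^2N$ with $\gamma$ bounded. Lemma \ref{lem:hit} with $\ell=L$ gives, uniformly in $x,y\in X$,
\begin{align}
\bP(x\in E_t)&=(1+o(1))N^{-\gamma/\D(x)},\label{eq:one}\\
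\bP(x,y\in E_t)&=(1+o(1))\bP(x\in E_t)\bP(y\in E_t)\quad\text{if }|x-y|\ge3L.\label{eq:two}
\end{align}
For \eqref{eq:two} we used that capacities add when the sets $U$ are disjoint and not adjacent.

\subsection{Dimension upper bound}

Let
\[\Delta(\alpha)=\{x\in\Lambda_N:\alpha\le\D(x)<\infty\}.\]

\begin{lemma}\label{lem:up}
W.h.p.\ $\max_X\D\le C$. If $\gamma,\varepsilon>0$ and $I\subset[0,\infty)$ is a nondegenerate closed interval, then w.h.p.
\[\sum_{x\in X:\ \D(x)\in I}N^{-\gamma/\D(x)}\le N^{\sup_{\alpha\in I}(f(\alpha)-\gamma/\alpha)+\varepsilon}.\]
\end{lemma}

\begin{proof}
In the box, $N^{d-j+o(1)}$ vertices $x$ are within distance $L+1$ of exactly $j$ sides. For these, $R_L(x)$ has the same law as for some vertex of $\OO_j$. On the torus the same holds with $j=0$ only.

Let $\alpha>0$. By \eqref{eq:local} and Theorem \ref{thm:rate}, such a vertex belongs to $\Delta(\alpha)$ with probability at most $N^{-\kappa_j\alpha+o(1)}$ if $j<d$, and at most $N^{-c\alpha}$ if $j=d$. So w.h.p.\ no vertex with $j=d$ does. Markov's inequality now shows that for each $\eta>0$, w.h.p.\ $|\Delta(\alpha)|\le N^{f(\alpha)+\eta}$. This also holds for $\alpha=0$. For large $\alpha$ it means that $\Delta(\alpha)=\varnothing$.

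Divide $I\cap[0,C]$ into finitely many intervals $[\alpha,\beta]$ of length at most $\eta$. Each contributes at most $N^{f(\alpha)+\eta-\gamma/\beta}$ to the sum. Since $f$ is Lipschitz, the claim follows for small $\eta$.
\end{proof}

\subsection{A lower estimate}

\begin{lemma}\label{lem:low}
Let $0<\varepsilon<m(\gamma)$ and $t=\gamma M\log^2N$. Then $\bP(|E_t|\ge N^{m(\gamma)-\varepsilon})\to1$ in probability.
\end{lemma}

\begin{proof}
Choose $j\in J$ and $\alpha>0$ with $m(\gamma)=d-j-\kappa_j\alpha-\gamma/\alpha$. By Theorem \ref{thm:rate} and \eqref{eq:local}, some $x\in\OO_j$ satisfies
\[\PP(\alpha\log N\le R_L(x)<\infty)\ge N^{-\kappa_j\alpha-o(1)}.\]
The event is local, so we may take the last $j$ coordinates of $x$ to be at most $L+2$. Translating $x$ along the other coordinates gives $N^{d-j-o(1)}$ points of $\Lambda_N$, at mutual distances at least $3L$, for which these events are independent. Hence w.h.p.\ $\Delta(\alpha)$ contains a $3L$-separated set $F$ of at least $N^{d-j-\kappa_j\alpha-\varepsilon/2}$ points.

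By \eqref{eq:one}, the mean of $|F\cap E_t|$ under $\bP$ is at least $\frac12N^{m(\gamma)-\varepsilon/2}$. By \eqref{eq:two}, its variance is negligible compared with its squared mean.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For the stationary walk and $t=\gamma M\log^2N$, the claims about $E_t$ follow from \eqref{eq:one}, Lemma \ref{lem:up}, Markov's inequality and Lemma \ref{lem:low}. Since $m$ is continuous and $E_t$ decreases, they remain true if $t$ is changed by $o(N^d\log^2N)$. In particular, we may replace $M$ by $\vartheta N^d$.

By Lemmas \ref{lem:hit} and \ref{lem:up} and the commute time identity, w.h.p.\ all expected hitting times are $O(N^d\log N)$. A walk from $v$ becomes stationary when it hits an independent vertex with law $\mu$. A stationary walk becomes a walk from $v$ when it hits $v$. These two facts transfer the upper and the lower bounds, respectively, to all starting points, uniformly.

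The limit of $\tau$ follows, since $m(\gamma)>0$ for $\gamma<\gamma_0$ and $m(\gamma)<0$ for $\gamma>\gamma_0$. The Markov property gives $\max_v\bP_v(\tau>kt)\le(\max_v\bP_v(\tau>t))^k$, where $\bP_v$ is the law of the walk from $v$. So $t_{\rm cov}$ has the same limit. \qed

\section{Application to the fluctuations of the cover time}\label{sec:gumbel}

Assume that the maximum in \eqref{eq:gamma0} is attained at a single $j$, as is always the case on the torus. Then $f(\alpha)-\gamma_0/\alpha$ attains its maximum only at $\alpha_*=(d-j)/(2\kappa_j)$. Put $\sigma=\alpha_*M\log N$, and define $t_N=t_N(X)$ by $\bP(\tau\le t_N)=1/e$. By Theorem \ref{thm:main}, $t_N/(M\log^2N)\to\gamma_0$ in probability.

\begin{theorem}\label{thm:gumbel}
Under this assumption, for every real $s$,
\[\bP(\tau\le t_N+s\sigma)\to\exp(-e^{-s})\quad\text{in probability}.\]
\end{theorem}

As in \cite{Belius}, we replace the walk by a Poisson collection of paths. Here the last uncovered points may come in groups, and we show that what remains of a group is covered in a single visit.

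\begin{proof}
Fix a small $\varepsilon>0$ and let $F=\{x\in X:|\D(x)-\alpha_*|\le\varepsilon\}$. The estimates below hold w.h.p., for times $t=(\gamma_0+o(1))M\log^2N$. By Lemmas \ref{lem:up} and \ref{lem:low} with $\gamma$ slightly below $\gamma_0$, the time $\tau$ equals the cover time of $F$ with $\bP$-probability $1-o(1)$.

Uniformly in $x$, we have $\PP(x\in\Delta(\alpha_*/2))\le N^{-c_0}$ for some $c_0>0$. Let $\ell=\lfloor N^{c_1}\rfloor$, where $c_1=\min\{c_0/(2d),1/10\}$. Link points of $F$ at distance at most $3\ell$, and let $F_1,F_2,\dots$ be the resulting classes.

W.h.p.\ all classes satisfy $|F_i|\le CL^d$. Indeed, fix an integer $k>2d/c_0$. A class of $k(6L+1)^d$ or more points contains a $3L$-separated $k$-tuple of diameter at most $\ell N^{o(1)}$. The expected number of such tuples in $\Delta(\alpha_*/2)$ is at most $N^{d+o(1)}(\ell^dN^{-c_0})^k\to0$.

\smallskip
\emph{Step 1: a Poisson cutout set.} Let $T=N^{9d/10}$ and $T_0=N^{17d/20}$. Let independent stationary walks of duration $T$, called \emph{pieces}, arrive at rate $1/T$. Let $\widetilde E_t$ be the set of points of $F$ missed by the pieces that have arrived by time $t$. A set $A$ is hit at rate $q(A)=\bP(T_A\le T)/T$. If $|A|=N^{o(1)}$ and $U$ is as in Lemma \ref{lem:hit}, that lemma gives
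\begin{equation}\label{eq:q}
Mq(A)=M\lambda_A+O(N^{-c})=\capa_U(A)+O(N^{-c}).
\end{equation}
In particular, $q(\{x\})=(1+O(\varepsilon))/\sigma$ for $x\in F$.

Cut the original walk into pieces of duration $T$ separated by gaps of duration $T_0$. Up to time $t$ there are $n=N^{d/10+o(1)}$ of them. By the bound on the relaxation time, their joint law has density $1+o(1)$ with respect to that of independent pieces. The same holds for one gap together with the pieces not adjacent to it.

A gap visits $x$ with probability at most $CT_0/M$. So the expected number of points of $F$ visited in a gap, but by none of the $n$ pieces, is at most
\[CnT_0M^{-1}\sum_{x\in F}e^{-tq(\{x\})}\le N^{-d/20+o(1)},\]
by Lemma \ref{lem:up}. Since $nT_0$ and $T\sqrt n$ are $o(M)$, it follows that
\begin{equation}\label{eq:sandwich}
\bP(\widetilde E_{t-M}=\varnothing)-o(1)\le\bP(\tau\le t)\le\bP(\widetilde E_{t+M}=\varnothing)+o(1).
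\end{equation}

\smallskip
\emph{Step 2: the number of uncovered classes.} Let $\mathcal A_i$ be the event $F_i\cap\widetilde E_t\ne\varnothing$, and let $\Psi(t)=\sum_i\bP(\mathcal A_i)$. Fix $k$ and consider $k$ distinct classes. By \eqref{eq:q} and additivity of capacity, pieces that hit two of them arrive at rate $O(N^{-c}/M)$. With probability $1-o(1)$, none arrives by time $t$.

Ignoring these pieces enlarges the $k$ events $\mathcal A_i$ to events that are independent of each other and of the ignored pieces. Therefore $\bP(\bigcap\mathcal A_i)=(1+o(1))\prod\bP(\mathcal A_i)$, uniformly in the choice of the $k$ classes. Also $\max_i\bP(\mathcal A_i)\to0$. Use the method of factorial moments along subsequences where $\Psi(t)$ is bounded, and Chebyshev's inequality where it tends to infinity. This gives
\begin{equation}\label{eq:poisson}
\bP(\widetilde E_t=\varnothing)=e^{-\Psi(t)}+o(1).
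\end{equation}

\smallskip
\emph{Step 3: the decay of $\Psi$.} We claim that
\begin{equation}\label{eq:hazard}
-\Psi'(t)/\Psi(t)=(1+O(\varepsilon))/\sigma.
\end{equation}
Fix $i$ and put $W=F_i\cap\widetilde E_t$. Then $-\frac d{dt}\bP(\mathcal A_i)=\mathbf E[q^*(W);\mathcal A_i]$, where $q^*(W)$ is the rate of pieces that visit all of $W$. For $x\in W$ we have $q^*(W)\le q(\{x\})$, which gives the upper bound.

Let $U=F_i(\ell)$, and let $G$ be the inverse of the graph Laplacian on $X\cap U$ with zero boundary values. By \eqref{eq:eigen}, $G(x,x)=(1+o(1))R_L(x)\asymp\log N$ on $F_i$. Put
\[\varrho(x,y)=G(x,x)+G(y,y)-2G(x,y).\]
This is the resistance between $x$ and $y$ when $X\setminus U$ is shorted. If $G(x,x)\ge G(y,y)$, then sending half a unit of current from each point shows that $\capa_U(\{x,y\})^{-1}\le G(x,x)-\varrho(x,y)/4$. By \eqref{eq:q},
\[\bP(x,y\in\widetilde E_t)\le2e^{-c\varrho(x,y)}\bP(x\in\widetilde E_t)\le2e^{-c\varrho(x,y)}\bP(\mathcal A_i).\]
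Since $|F_i|\le CL^d$, we have $\varrho\le\sqrt{\log N}$ on $W\times W$ with conditional probability $1-o(1)$ given $\mathcal A_i$.

Take such a $W$ and $x\in W$. An excursion from $x$ leaves $U$ with probability at most $C/\log N$. For $y\in W\setminus\{x\}$, it visits $y$ or leaves $U$ with probability at least $c/\sqrt{\log N}$. So with probability $1-o(1)$, the first $\lceil(\log N)^{3/4}\rceil$ excursions stay in $U$ and cover $W$. The mean exit time from $U$ is at most $2d|U|G(x,x)=o(T_0)$. Hence, by \eqref{eq:tail},
\[q^*(W)\ge(1-o(1))\,\bP(T_{\{x\}}\le T-T_0)/T=(1-o(1))\,q(\{x\}).\]
This proves \eqref{eq:hazard}.

\smallskip
Since $M=o(\sigma)$, the estimates \eqref{eq:sandwich}--\eqref{eq:hazard} give $\bP(\tau\le t)=e^{-\Psi(t)}+o(1)$. Thus $\Psi(t_N)\to1$ and $\Psi(t_N+s\sigma)=e^{-s(1+O(\varepsilon))+o(1)}$. Let $\varepsilon\downarrow0$.
\end{proof}

\begin{remark}
We have no closed formula for the $\kappa_j$, and we do not determine which $j$ attains the maximum in \eqref{eq:gamma0} for the box. In Theorem \ref{thm:gumbel} the walk is stationary and the centering $t_N$ depends on the cluster.
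\end{remark}

\appendix
\section{Large deviations of the resistance}

Here we prove Theorem \ref{thm:rate}, using only \eqref{eq:coarea}, \eqref{eq:unit} and Section \ref{sec:iso}. One would like to join clusters of large resistance in series, as one joins self-avoiding bridges. But their ends may be buried inside them, and near the boundary there may be no room for a second copy. We therefore cut a cluster into small parts, each of which can be repeated at little cost. The closest earlier result we know is the rate function for chemical distance obtained by Dembin and Nakajima \cite{DN}, also by modifying configurations in $d\ge3$.

Until the end of the proof, \emph{define}
\[\kappa_j=\limsup_{r\to\infty}\,(-r^{-1}\log\pi_j(r)).\]
By monotonicity we may take $r$ to be an integer. For $i\le j$, every ball of $\OO_i$ has a copy in $\OO_j$. So \eqref{eq:local} with $n\to\infty$ gives $\pi_i(r)\le\pi_j(r-1)$, and hence $\kappa_j\le\kappa_i$. Every orthant percolates, by \eqref{eq:bad} and a Peierls argument. By \eqref{eq:local}, $R$ is almost surely finite on infinite clusters.

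We use the following observation twice. Suppose that each configuration in $\mathcal A$ can be brought into $\mathcal B$ by closing at most $r^{1-c}$ edges from a fixed set of $r^C$ edges. Then
\begin{equation}\label{eq:surgery}
\PP(\mathcal A)\le e^{o(r)}\PP(\mathcal B).
\end{equation}
The next three lemmas hold in every orthant, uniformly in $x$. We write $\K$ for the cluster of $x$, and put $a=1/(10d)$.

\begin{lemma}\label{lem:chem}
For large $n$, the probability that $|\K|\le n^2$ and that some $y\in\K$ is at graph distance at least $n$ from $x$ in $\K$ is at most $e^{-cn}$.
\end{lemma}

\begin{proof}
First fix $y\in B(x,\eta n)$, with $\eta$ to be chosen. We follow Antal and Pisztora \cite{AP}. Let $b$ be a large constant. Join the blocks of $x$ and $y$ by a path $\Pi$ of at most $d\eta n+1$ blocks. Let $\mathcal D$ be the component containing $\Pi$ of the union of $\Pi$ and the bad blocks.

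In each component of the complement of $\mathcal D$, the blocks adjacent to $\mathcal D$ are good. They form a connected set when diagonal steps are allowed, because unit squares generate the cycle space of an orthant \cite{Timar}. Thus each excursion from $\mathcal D$ of an open path from $x$ to $y$ can be rerouted within distance $Cb$ of $\mathcal D$.

Graph distance at least $n$ therefore forces $|\mathcal D|\ge k=\lceil c_bn\rceil$, where $c_b>0$ depends on $b$. Choose $\eta$ so that $2|\Pi|\le k$. Then the block of $x$ belongs to a connected set of $k$ blocks of which at least half are bad. By \eqref{eq:bad}, this has probability at most $C^ke^{-cbk/2}\le e^{-k}$. Now sum over $y$.

It remains to treat $\diam\K\ge\eta n$. Take $b=\lceil\log^2n\rceil$. In some direction, $\K$ meets at least $\eta n/(2b)$ layers of blocks. Each of these layers contains a mixed block, which is bad by \eqref{eq:mixed}. The probability of this is at most $(Cn^{2d}e^{-cb})^{\eta n/(2b)}\le e^{-c'n}$.
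\end{proof}

\begin{lemma}\label{lem:thin}
Let $\mathcal G_r(x)$ be the event that $|\K|\le2r^{1+a}$ and $R(x,y)\ge r-4$ for some $y\in\K$. For large $r$,
\[\PP(r\le R(x)<\infty)\le e^{o(r)}\PP(\mathcal G_r(x))+e^{-r\log r}.\]
\end{lemma}

\begin{proof}
Let $n=\lceil r^{7/4}\rceil$ and $b=\lceil\log^2r\rceil$. Outside an event of probability $e^{-r\log r}$, the event $\mathcal I(x,n)$ holds and $B(x,n)$ meets at most $r$ bad blocks. Assume this and $r\le R(x)<\infty$.

Take $G$ as in \eqref{eq:volume} with $n'=n$, and put $V=G-G(x)+r-2$. Then $V(x)=r-2$, and $|\{V>0\}|<n$ by \eqref{eq:volume} and \eqref{eq:local}. For $0\le i\le r-3$, use \eqref{eq:coarea} and \eqref{eq:unit} to choose $t_i\in[i,i+1)$ with
\[|\partial\{V>t_i\}|\le C|\{i<V\le i+2\}|^{1/2}.\]
Put $t_{r-2}=r-2$, $W_i=\{t_i<V\le t_{i+1}\}$ and $v_i=|\{i<V\le i+3\}|$. Then $|W_i|\le v_i$ and $|\partial W_i|\le Cv_i^{1/2}$.

Apply \eqref{eq:mixed} to each $W_i$, noting that a block meets at most $(2b)^d$ of these sets. Since $4/7<2/3$, we obtain
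\[\sum_iv_i^{4/7}\le n^{4/7}+4\sum_i|W_i|^{4/7}\le r^{o(1)}\Big(r+\sum_iv_i^{1/2}\Big).\]
By H\"older's inequality, $\sum v_i^{1/2}\le r^{1/8}(\sum v_i^{4/7})^{7/8}$. Hence $\sum v_i^{4/7}\le r^{1+o(1)}$. For $I=\{i:v_i>r^a\}$, it follows that
\[\sum_{i\in I}v_i^{1/2}\le r^{1-a/14+o(1)}.\]

The unit current is an average of paths from $x$ along which $V$ decreases \cite[Section 3.1]{LP}. The mean number of vertices of such a path in $W_i$ is at most the total current on the edges touching $W_i$. By \eqref{eq:unit} and Cauchy--Schwarz, this is at most $Cv_i^{1/2}$. So one such path $\Gamma$ has at most $r^{1-a/14+o(1)}$ vertices in $\bigcup_{i\in I}W_i$. Let
\[U=\bigcup_{i\notin I}W_i\cup(\Gamma\cap\{V>t_0\}).\]
Then $|U|\le2r^{1+a}$ and
\[|\partial U|\le Cn^{1/2}+\sum_{i\in I}\big(|\partial W_i|+2d|\Gamma\cap W_i|\big)\le r^{1-a/15}.\]
Close $\partial U$. The last vertex $y$ of $\Gamma$ in $U$ is still connected to $x$, and $V(x)-V(y)\ge r-4$. Thus $\mathcal G_r(x)$ occurs, and \eqref{eq:surgery} applies.
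\end{proof}

Resistance is at most graph distance. Lemmas \ref{lem:chem} and \ref{lem:thin} therefore give
\begin{equation}\label{eq:exp}
\pi_j(r)\le Ce^{-cr}\qquad(0\le j\le d).
\end{equation}

Next we bring the two ends out of the cluster. A \emph{tail} is a path whose vertices, apart from one endpoint called its base, have no open edges other than those of the path.

\begin{lemma}\label{lem:tails}
Fix $0<\varepsilon<1$. Let $\mathcal F_r(x)$ be the event that $|\K|\le3r^{1+a}$ and that $\K$ has two disjoint tails of diameter at least $\varepsilon r$, one with tip $x$, whose bases are at resistance at least $r-r^{2/3}$. Then
\[\sup_x\PP(\mathcal G_r(x))\le e^{C\varepsilon r+o(r)}\sup_x\PP(\mathcal F_r(x)),\]
with $C$ independent of $\varepsilon$.
\end{lemma}

\begin{proof}
A finite connected subgraph is a cluster with probability $p^e(1-p)^{e'}$, where $e$ counts its edges and $e'$ counts the other lattice edges touching it. To \emph{stretch} it by $w$ at the layer $\{z_i=n\}$, translate its vertices with $z_i>n$ by $we_i$, and replace its edges between the layers $n$ and $n+1$ by straight paths. If the layer contains $k$ of its vertices, this adds at most $wk$ vertices and destroys at most $k$ lattice adjacencies. Old vertices keep their lattice degrees. So the probability is multiplied by at least $e^{-Cwk}$. Distances and resistances between old vertices do not decrease.

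Let $\K$ and $y$ be as in $\mathcal G_r(x)$. On a simple path from $x$ to $y$, the first $\lceil r^{1/2}\rceil$ vertices take at least $r^{5a}$ values in some coordinate, which we call the first. For one of these vertices, $x'$, the layer $\{z_1=x'_1\}$ contains $O(r^{1-4a})$ vertices of $\K$. Call the edges of $\K$ from this layer to the next one \emph{rungs}.

Let $\ell=\lceil r^{2a}\rceil$. Some residue class modulo $\ell$ contains the second coordinates of only $O(r^{1-a})$ vertices. Stretch by $1$ at all layers $\{z_2=n\}$ with $n$ in this class and $|n-x'_2|\le r^2$, and keep the name $x'$ for the image of $x'$. For a rung with second coordinate $z_2$, let $s\ge1$ be least such that no rung has second coordinate $z_2+s$. The inserted layers contain no rungs, so $s\le\ell$.

Now stretch by $2\ell+1$ at $\{z_1=x_1'\}$, and number the new layers $1,\dots,2\ell+1$. Bend each stretched rung with $z_2\ge x_2'$ as follows: it steps by $e_2$ in layer $s$, and steps back in layer $2\ell+2-s$. The rungs stay disjoint, because the neighbour in direction $e_2$, if present, has parameter $s-1$.

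In layer $\ell+1$, the set $\{z_2=x_2'\}$ is now vacant. Add the path that runs from $x'$ along $e_1$ to this layer, and then $\lceil\varepsilon r\rceil$ steps along $e_3$. It meets the cluster only in $x'$ and possibly in an initial part of the rung at $x'$. So it creates a tail, whose base is at resistance at least $r-O(r^{1/2})$ from the image of $y$.

These changes multiply the probability by at least $e^{-C\varepsilon r-o(r)}$. Given the coordinate directions, $x'$ and the residue class, the original cluster can be recovered, and there are polynomially many choices for these data. Repeating the construction at $y$ proves the lemma.
\end{proof}

From now on $j\le d-1$. For a rectangular box $Q\subset\OO_j$, let $\bd Q$ be the set of its vertices with a neighbour in $\OO_j\setminus Q$. A side of $Q$ is \emph{free} if $\OO_j$ continues beyond it. The following lemma bounds the probability of a part of a cluster by repeating that part.

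\begin{lemma}\label{lem:repeat}
Fix distinct vertices $u_1,w_1,\dots,u_k,w_k\in\bd Q$ and $s,g>0$. Let $\mathcal T$ be the event that percolation restricted to $Q$ has distinct clusters $K_i\ni u_i,w_i$ with
\[\sum_iR_{K_i}(u_i,w_i)\ge s,\qquad\sum_i|K_i\cap\bd Q|\le g,\]
where $R_{K_i}$ is the resistance within $K_i$. With $C$ depending only on $d$ and $p$, the following hold.

{\rm(i)} $\PP(\mathcal T)\le\exp\big(-\kappa_js+Cg+Ck(k+\diam Q)\big)$.

{\rm(ii)} If the $u_i$ lie on one side of $Q$ and the $w_i$ on the opposite side, and both sides are free, then $\PP(\mathcal T)\le\exp(-\kappa_js+Cg)$.
\end{lemma}

\begin{proof}
Remove the walls of $\OO_j$ that $Q$ does not touch. This gives an orthant $\OO_{j'}$ with $j'\le j$. After translating and relabelling, $Q=\prod_l[0,a_l]$, all walls have the form $\{z_l=0\}$ with $l\ge2$, and in (ii) the two sides are normal to $e_1$.

We first construct disjoint connections outside $Q$. Give each of the $2k$ marked vertices $u$ a label $\iota(u)\in\{1,\dots,k+1\}$ and a free side containing it. Also give them distinct heights $H(u)\in(k+1,3k+1]$, so that on each side a larger sum of coordinates means a smaller height. The \emph{wire} of $u$ has three stages:
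\begin{enumerate}
\item go $H(u)$ steps along the outward normal;
\item increase each of the other coordinates $z_l$ in turn to $a_l+\iota(u)$;
\item move the normal coordinate $z_l$ to $a_l+\iota(u)$.
\end{enumerate}
The wire has length $O(k+\diam Q)$, and its endpoint depends only on the label.

Wires with different labels are disjoint. Indeed, a point in stage 3 with label $\iota$ satisfies $z_l=a_l+\iota$ for at least $d-1\ge2$ indices $l$. A point on a wire with another label does so for at most one. A point in stage 2 has exactly one coordinate at distance more than $k+1$ from its range in $Q$, and this distance identifies the wire. First stages are disjoint rays. Finally, stage 2 of $u$ could meet stage 1 of $u'\ne u$ only if both use the same side, $u'\ge u$ coordinatewise and $H(u')>H(u)$. The choice of heights excludes this.

(i) Place $n$ translates of $Q$ along $e_1$ with spacing $a_1+10k$, and require $\mathcal T$ in each. For $i<k$, give $w_i$ and $u_{i+1}$ the label $i$. Give $(u_1,w_k)$ the labels $(k,k+1)$ in odd copies and $(k+1,k)$ in even copies. Join the wire of $w_k$ to the wire of $u_1$ in the next copy by the segment between their endpoints. This segment is parallel to $e_1$ and avoids wires with other labels, for the reason given for stage 3.

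In each connection choose a simple path and open it. Close all other edges that touch the interior of these paths or lead from some $K_i$ out of its box. Extend the last wire along $e_1$ to the corner of a translate of $\OO_d$ lying beyond the whole construction, and require that corner to percolate in this translate. The $nk$ clusters now lie in series between the first $u_1$ and infinity. Hence
\[\pi_{j'}(ns)\ge c\big(\PP(\mathcal T)e^{-Cg-Ck(k+\diam Q)}\big)^n\]
for all $n$. Since $\pi_{j'}$ is monotone and $\kappa_j\le\kappa_{j'}$, this gives (i).

(ii) Place $n$ copies of $Q$ next to each other along $e_1$, each the mirror image of the previous one, and require the corresponding image of $\mathcal T$ in each. Open the $k$ edges between mirror-image marked vertices of consecutive copies. This creates $k$ long chains of clusters.

Wires starting on the side $\{z_1=a_1\}$ stay in $\{z_1>a_1\}$. We can thus use wires at the right end of the row, and their mirror images at the left end, to join the chains in series and attach the last one to infinity on the right. Isolate the clusters and wires as before. The cost of the wires does not depend on $n$, and $k\le g$. So $\pi_{j'}(ns)\ge c_{Q,k}(\PP(\mathcal T)e^{-Cg})^n$ for all $n$, which gives (ii).
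\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Lemma \ref{lem:repeat} for a single edge shows that $\kappa=\kappa_j$ is finite. By \eqref{eq:exp} and Lemmas \ref{lem:thin} and \ref{lem:tails}, it suffices to prove that for each $\varepsilon$,
\[\sup_x\PP(\mathcal F_r(x))\le e^{-\kappa r+o(r)}.\]
Suppose instead that $\PP(\mathcal F_r(x_r))\ge e^{-\lambda r}$ along a sequence $r\to\infty$, where $0<\lambda<\kappa$. Take $x_r$ as the origin.

\smallskip
\emph{Step 1: a limit curve.} By Lemma \ref{lem:chem}, after discarding at most half of the probability, we may assume that the tips of the two tails are joined by a simple open path of length at most $Kr$, with $K$ fixed. Let $V$ be the potential of the unit current between the tips, vanishing at the origin and positive at the other tip.

Rescale the path, its time and the values of $V$ along it by $1/r$. Interpolate linearly, and extend by constants after the path ends. We obtain $1$-Lipschitz functions $\xi_r:[0,K]\to\mathbb R^d$ and $v_r:[0,K]\to\mathbb R$ vanishing at $0$.

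Such pairs form a compact set in the uniform norm. Cover it by $e^{o(r)}$ balls with radii tending to zero, choose the most likely ball, and pass to a subsequence on which the centres converge. This gives events $\mathcal F_r'\subset\mathcal F_r(x_r)$ with
\begin{equation}\label{eq:contra}
\PP(\mathcal F_r')\ge e^{-\lambda r-o(r)},
\end{equation}
on which $(\xi_r,v_r)$ converges uniformly to a deterministic pair $(\xi,v)$.

The curve $\xi$ is nonconstant on each tail, while the image of Lebesgue measure under $\xi$ has only countably many atoms. We may therefore move the two endpoints along the tails to times at which $\xi$ is not at an atom. The potential between the new endpoints is a truncation of $V$, up to a constant. We keep the notation for the shortened path. Then $v(0)=0$ and $v(K)\ge1$.

For $0<t<1$, let $s(t)$ be the first time at which $v=t$, and let $\Sigma$ be the set of these times. Define two measures on $\mathbb R^d$ by
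\[\nu(B)=\operatorname{Leb}\{t\in(0,1):\xi(s(t))\in B\},\qquad\mathfrak l(B)=\int_{\xi^{-1}(B)}|\xi'(s)|\,ds.\]
The probability measure $\nu$ records where the resistance lies, and $\mathfrak l$ records length. Note that $\nu(B)=\operatorname{Leb}v(\Sigma\cap\xi^{-1}(B))$. As $v$ is $1$-Lipschitz, the endpoints of $\xi$ are not atoms of $\nu$.

Fix a small $\eta>0$. Call a closed cube $B\subset\mathbb R^d$ \emph{admissible} if there are events $\mathcal B_r$, depending only on the edges within distance $o(r)$ of $rB$, such that
\[\PP(\mathcal B_r)\le\exp\big(-(1-\eta)\kappa\nu(B)r+o(r)\big)\]
and, for large $r$, each configuration in $\mathcal F_r'$ can be brought into $\mathcal B_r$ by closing at most $r^{1/2}$ of these edges.

We claim that $\nu$-almost every $z$ is the centre of arbitrarily small admissible cubes. Given this, the Vitali--Besicovitch covering theorem provides finitely many disjoint admissible cubes of total $\nu$-measure at least $1-\eta$. By independence and \eqref{eq:surgery},
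\[\PP(\mathcal F_r')\le e^{-(1-\eta)^2\kappa r+o(r)}.\]
For small $\eta$ this contradicts \eqref{eq:contra}.

We prove the claim separately for the singular and the absolutely continuous part of $\nu$ with respect to $\mathfrak l$. The covering, differentiation and area theorems used here are in \cite[2.8, 2.9, 3.2]{Federer}. All cubes will avoid the endpoints of $\xi$.

In both cases we need a box whose boundary meets few vertices of $\K$. Since $|\K|\le3r^{1+a}$, any lattice box can be enlarged within $\OO_j$ by at most $r^{1/2}$ layers to a box $Q$ with
\begin{equation}\label{eq:contact}
|\K\cap\bd Q|\le Cr^{1/2+a}=o(r).
\end{equation}
The event $\mathcal B_r$ will be a union of events $\mathcal T$ with bounded $k$, over the polynomially many choices of $Q$ and of the marked vertices.

\smallskip
\emph{Step 2: the singular part.} For almost every $z$ with respect to this part, $\mathfrak l(B(z,h))/\nu(B(z,h))\to0$ as $h\downarrow0$. Moreover $\liminf_{h\downarrow0}h^{-d}\nu(B(z,h))>0$, so $\nu(B(z,2h))\le2^{d+1}\nu(B(z,h))$ for arbitrarily small $h$.

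Let $k(\rho)$ be the number of times at which $|\xi-z|=\rho$. The area formula gives $\int_h^{2h}k(\rho)\,d\rho\le\mathfrak l(B(z,2h))$. So for any $\delta>0$ there are arbitrarily small cubes $B=B(z,\rho)$ with
\[k(\rho)\rho\le\delta\nu(B).\]

Let $Q$ be an enlargement of $rB\cap\OO_j$ satisfying \eqref{eq:contact}. Up to finitely many points, $\xi^{-1}(B)$ consists of at most $k(\rho)$ open intervals that are mapped into the interior of $B$. Their images under $v$ cover a set of measure at least $\nu(B)$. By uniform convergence, percolation restricted to $Q$ has at most $k(\rho)$ distinct clusters $K_i\subset\K$ with
\[\sum_i\Big(\max_{K_i}V-\min_{K_i}V\Big)\ge(\nu(B)-o(1))r.\]
Discard those on which $V$ is constant. Since $V$ is harmonic on $K_i\setminus\bd Q$, its extremes on $K_i$ are attained at vertices $u_i,w_i\in\bd Q$. By \eqref{eq:unit}, the event $\mathcal T$ occurs with $s=(\nu(B)-o(1))r$ and $g=o(r)$. Lemma \ref{lem:repeat}(i) bounds its probability by $\exp(-(\kappa-C\delta)\nu(B)r+o(r))$. Thus $B$ is admissible if $\delta$ is small.

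\smallskip
\emph{Step 3: the absolutely continuous part.} By the area formula, for $\mathfrak l$-almost every $z$ the set $\xi^{-1}(z)$ is finite, and each of its points $s$ has the following properties. Both $\xi$ and $v$ are differentiable at $s$, with $\xi'(s)\ne0$. If $s\notin\Sigma$, then $\Sigma$ has density zero at $s$.

We may also assume that the vectors $\xi'(s)$, $s\in\xi^{-1}(z)$, are parallel. Indeed, a pair of times with linearly independent derivatives is isolated in $\{(s,s'):\xi(s)=\xi(s')\}$, so there are only countably many such pairs. Relabel the coordinates so that the first coordinate of these vectors has the largest modulus.

Let $s_1,\dots,s_k$ be the points of $\Sigma\cap\xi^{-1}(z)$ at which $v'\ne0$. The values $v(s_i)$ are distinct, since $v$ is injective on $\Sigma$. With $h_i=\rho/|\xi'(s_i)|$ and $B=B(z,\rho)$, we have
\[\nu(B)\le\sum_i2h_i|v'(s_i)|+o(\rho)\quad\text{as }\rho\downarrow0.\]
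For almost every $z$ with respect to the absolutely continuous part, there is also $c_z>0$ with $\nu(B)\ge c_z\mathfrak l(B)\ge c_z\rho$ for small $\rho$. So the error term is $o(\nu(B))$.

Let $\delta=\eta/3$. Let $Q$ be an enlargement, satisfying \eqref{eq:contact}, of
\[\OO_j\cap r\big(z+[-(1-\delta)\rho,(1-\delta)\rho]\times[-\rho,\rho]^{d-1}\big).\]
Take $\rho$ small and then $r$ large. While $|s-s_i|\le(1-\delta/2)h_i$, the lattice path stays inside $rB$ and passes from beyond one side of $Q$ normal to $e_1$ to beyond the other. So these sides are free, and the path contains a crossing of $Q$ between them. The potentials at the ends of this crossing differ by at least $2(1-2\delta)h_i|v'(s_i)|r$.

The ranges of $V$ on the $k$ crossings are separated by gaps of length of order $r$. By \eqref{eq:coarea} and \eqref{eq:unit}, each gap contains a level $t$ with $|\partial\{V>t\}|=O(r^{a/2})$. Close those edges of these $k-1$ cuts that lie in $Q$. The crossings stay open and now lie in distinct clusters of $Q$.

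By \eqref{eq:unit}, the event in Lemma \ref{lem:repeat}(ii) then occurs with $s=(1-\eta)\nu(B)r$ and $g=o(r)$. Hence $B$ is admissible. This proves the claim and the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe} Y. Abe, \emph{Effective resistances for supercritical percolation clusters in boxes}, Ann. Inst. H. Poincar\'e Probab. Statist. 51 (2015); arXiv:1306.5580.

\bibitem{Aldous} D. Aldous, \emph{On the time taken by random walks on finite groups to visit every state}, Z. Wahrsch. Verw. Gebiete 62 (1983).

\bibitem{AB} D. Aldous and M. Brown, \emph{Inequalities for rare events in time-reversible Markov chains I}, in Stochastic Inequalities, IMS, 1992.

\bibitem{AP} P. Antal and A. Pisztora, \emph{On the chemical distance for supercritical Bernoulli percolation}, Ann. Probab. 24 (1996).

\bibitem{Belius} D. Belius, \emph{Gumbel fluctuations for cover times in the discrete torus}, Probab. Theory Related Fields 157 (2013).

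\bibitem{BK} I. Benjamini and G. Kozma, \emph{A resistance bound via an isoperimetric inequality}, Combinatorica 25 (2005).

\bibitem{BM} I. Benjamini and E. Mossel, \emph{On the mixing time of simple random walk on the super critical percolation cluster}, arXiv:math/0011092.

\bibitem{CF} C. Cooper and A. Frieze, \emph{The cover time of the giant component of a random graph}, Random Structures Algorithms 32 (2008).

\bibitem{DN} B. Dembin and S. Nakajima, \emph{On the upper tail large deviation rate function for chemical distance in supercritical percolation}, arXiv:2211.02605.

\bibitem{DPRZ} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni, \emph{Cover times for Brownian motion and random walks in two dimensions}, Ann. of Math. 160 (2004).

\bibitem{Ding} J. Ding, \emph{Asymptotics of cover times via Gaussian free fields: bounded-degree graphs and general trees}, Ann. Probab. 42 (2014).

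\bibitem{DLP} J. Ding, J. R. Lee and Y. Peres, \emph{Cover times, blanket times, and majorizing measures}, Ann. of Math. 175 (2012).

\bibitem{Federer} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Grimmett} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{OSW} T. Ojala, V. Suomala and M. Wu, \emph{Random cutout sets with spatially inhomogeneous intensities}, Israel J. Math. 220 (2017).

\bibitem{PP} M. Penrose and A. Pisztora, \emph{Large deviations for discrete and continuous percolation}, Adv. in Appl. Probab. 28 (1996).

\bibitem{Pete} G. Pete, \emph{A note on percolation on $\Z^d$: isoperimetric profile via exponential cluster repulsion}, Electron. Commun. Probab. 13 (2008).

\bibitem{SZ} F. Schweiger and O. Zeitouni, \emph{The maximum of log-correlated Gaussian fields in random environment}, arXiv:2205.07210.

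\bibitem{Timar} \'A. Tim\'ar, \emph{Boundary-connectivity via graph theory}, Proc. Amer. Math. Soc. 141 (2013).

\bibitem{Zhai} A. Zhai, \emph{Exponential concentration of cover times}, Electron. J. Probab. 23 (2018); arXiv:1407.7617.

\end{thebibliography}

\end{document}
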